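\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newtheorem{otherl}[otherth]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\HT}{\mathcal{HT}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sz}{\mathsf{S}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Duality of holomorphic tent spaces with arbitrary radial weights}
\author{Claude}
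\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dual of the holomorphic tent space $\HT^p_q(\omega)$ on the unit ball of $\mathbb C^n$ for an arbitrary radial weight $\omega$. For $1<p,q<\infty$ and $q\ne2$, the dual is $\HT^{p'}_{q'}(\omega)$ under the pairing of $L^2(\omega)$ if and only if $\omega$ is upper doubling. A radial change of variable in the pairing removes this restriction. The dual is then a tent space for every radial weight if $n=1$ or $p=q$. In the other cases this holds exactly when an index of the moments of $\omega$ exceeds an explicit threshold.

For $\min(p,q)\le1$ we describe the dual by conditions of Carleson and Bloch type, for all radial weights on the disk and all upper doubling weights on the ball. On the disk the dual is thus determined for all $0<p,q<\infty$ with no hypothesis on the radial weight.
\end{abstract}

\maketitle

\section{Introduction}

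\noindent Tent spaces go back to R. R. Coifman, Y. Meyer and E. M. Stein \cite{CMS}. Their holomorphic versions include the Bergman spaces and the derivatives of the Hardy spaces, and for power weights they are the Triebel--Lizorkin spaces of \cite{OF}. A. Per\"al\"a \cite{Pe} found the dual of $\HT^p_q(\omega)$ for all $0<p,q<\infty$ when $\omega$ is a standard weight $(1-|z|^2)^{n+\alpha}$ on the ball $\Bn$. We consider the same problem for an arbitrary radial weight.

The closest results for other weights concern the disk. J. \'A. Pel\'aez and J. R\"atty\"a \cite{PR} found the dual of the Bergman space $A^p_\omega=\HT^p_p(\omega)$ for $p\ge1$ and $\omega$ in the class $\DD$ of upper doubling weights. The case $p<1$ is in \cite{PeR}, and mixed norm spaces with such weights are treated in \cite{MP}. Y. Li and Z. Wang \cite{LW} recently solved Dostani\'c's problem by showing that $\DD$ is necessary for $(A^p_\omega)^*\sim A^{p'}_\omega$ when $p\neq2$. Outside $\DD$, duality with a different weight on the dual side is known for classes of smooth rapidly decreasing weights \cite{AP,CP}. For tent spaces with $1<p,q<\infty$, T. Aguilar-Hern\'andez, A. Mas, Pel\'aez and R\"atty\"a \cite{AMPR} characterized duality under the pairing of a standard weight by a Bekoll\'e--Bonami condition.

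Our first main result is Theorem \ref{twisted}. For $1<p,q<\infty$, let $\widetilde\omega$ be the image of $\omega$ under the map $z\mapsto\widetilde z=|z|^{q-2}z$, and put
\begin{equation}\label{theta}
\theta=(n-1)\max\{1-q/p,\;1-q'/p'\}.
\end{equation}
We prove that
\begin{equation}\label{pairing}
(\HT^p_q(\omega))^*\sim\HT^{p'}_{q'}(\widetilde\omega)\quad\text{under the pairing}\quad\int_{\Bn}f(z)\overline{g(\widetilde z)}\,d\omega(z)
\end{equation}
if and only if $\theta=0$ or $\theta<\vartheta(\omega)$. The index $\vartheta(\omega)\in[0,\infty]$ is read off from the moments of $\omega$ (Definition \ref{index}). In particular \eqref{pairing} holds for every radial weight on the disk, and $(A^q_\omega)^*\sim A^{q'}_{\widetilde\omega}$ for every radial weight in every dimension. For $n\ge2$ and $p\ne q$ it can fail, even when $q=2$.

Theorem \ref{classical} decides when the duality holds in the form given in \cite{Pe}, with the same weight on both sides and the pairing of $L^2(\omega)$. Theorem \ref{small} treats $\min(p,q)\le1$, where the duals are spaces $\mathcal C^{p,q}(\omega)$ and $\mathcal B^{p,q}(\omega)$ of Carleson and Bloch type. Table \ref{table} collects the results. We do not settle the case in which $\min(p,q)\le1$, $n\ge2$ and $\omega\notin\DD$ all hold.

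\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
exponents&pairing&dual&holds\\
\hline\hline
$1<p,q<\infty$&\eqref{pairing}&$\HT^{p'}_{q'}(\widetilde\omega)$&iff $\theta=0$ or $\theta<\vartheta(\omega)$\\
\hline
$1<p,q<\infty$, $q\ne2$&$L^2(\omega)$&$\HT^{p'}_{q'}(\omega)$&iff $\omega\in\DD$\\
\hline
$p\le1<q$&Cauchy&$\mathcal C^{p,q}(\omega)$&if $n=1$ or $\omega\in\DD$\\
\hline
$q\le1$&Cauchy&$\mathcal B^{p,q}(\omega)$&if $n=1$ or $\omega\in\DD$\\
\hline
\end{tabular}
\caption{The dual of $\HT^p_q(\omega)$}\label{table}
\end{center}
\end{table}

The proofs cut the frequencies into blocks on which the logarithm of the moments is nearly linear. Blocks adapted to a general radial weight on the disk were used by W. Lusky \cite{Lu} and by A. Harutyunyan and Lusky \cite{HL} for the isomorphic classification of weighted spaces. Testing on monomials goes back to M. Dostani\'c \cite{Do}, and the end of the proof of Theorem \ref{classical} adapts the argument of \cite{LW}. For small exponents we follow the scheme of Frazier and Jawerth \cite{FJ} and use the stopping time of \cite{CMS}. Our use of outer functions is akin to the factorization in \cite{CV}.

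\subsection{Notation and conventions}
Constants in $\lesssim$ and $\asymp$ may depend on $n,p,q,\omega$ and on fixed auxiliary parameters. They depend on a Muckenhoupt weight only through its Muckenhoupt constant. We put $p'=p/(p-1)$ for $p>1$ and $p'=\infty$ for $p\le1$. The notation $X^*\sim Z$ means that the given pairing induces an isomorphism of $Z$ onto $X^*$. Integrals with no indicated measure and the norms $\|\cdot\|_p$ refer to the normalized measure $\sigma$ on the sphere $\Sn$, and $|Q|=\sigma(Q)$.

\section{Preliminaries}

\subsection{Radial weights and tent spaces}
Put $d(\zeta,\eta)=|1-\langle\zeta,\eta\rangle|$ on $\Sn$. Then $\sqrt d$ is a metric, and the ball $B(\zeta,t)=\{d(\cdot,\zeta)<t\}$ has measure $\asymp\min(t,1)^n$. Let $\A_th(\zeta)$ be the mean of $h$ over $B(\zeta,t)$; the operator $\A_t$ is symmetric. For $f$ on $\Bn$ we write $f^t(\zeta)=f(e^{-t}\zeta)$.

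A \emph{radial weight} is a measure $\omega$ on $\Bn$ with $\int f\,d\omega=\int_0^\infty\int f^t\,d\sigma\,d\mu(t)$, where $\mu$ is a finite positive Borel measure on $(0,\infty)$ and $\mu((0,t))>0$ for all $t>0$. For $0<p,q<\infty$ the tent space $T^p_q(\omega)$ is defined by
$$\|f\|_{T^p_q(\omega)}=\Big\|\Big(\int_0^\infty\A_t(|f^t|^q)\,d\mu(t)\Big)^{1/q}\Big\|_p,$$
and $\HT^p_q(\omega)$ is its holomorphic subspace. The aperture is immaterial (see below), so $d\omega=(1-|z|^2)^{n+\alpha}dV$ gives the space $\HT^p_{q,\alpha}(\Bn)$ of \cite{Pe}.

For $x\ge0$ put
$$L(x)=\int|z|^xd\omega=\int e^{-xt}d\mu(t),\qquad\phi=\log L,\qquad d\mu_x(t)=\frac{e^{-xt}d\mu(t)}{L(x)}.$$
The function $\phi$ is strictly convex and decreases to $-\infty$, and $L(x)^{1/x}\to1$. Hence the mean $E(x)=-\phi'(x)$ of the probability measure $\mu_x$ decreases to $0$. We write $\omega\in\DD$ if $L(x)\lesssim L(2x)$. This is equivalent to the usual doubling condition on the tails of $\omega$, see \cite{PR,LW}. By convexity it is also equivalent to $E(x)\lesssim1/x$.

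\begin{definition}\label{index}
Define the increasing function $\lambda$ by $L(x+\lambda(x))=L(x)/2$. The index $\vartheta(\omega)$ is the supremum of those $a>0$ for which
\begin{equation}\label{Ca}
\min\{\lambda(y),x\}\lesssim\lambda(x)\big(L(x)/L(y)\big)^{1/a},\qquad1\le x\le y.
\end{equation}
If there is no such $a$, we put $\vartheta(\omega)=0$.
\end{definition}

If $\omega\in\DD$, then $\lambda(x)\ge\log2/E(x)\gtrsim x$, so $\vartheta(\omega)=\infty$.

\subsection{Muckenhoupt weights}
Let $M$ be the maximal operator over the balls $B(\zeta,t)$, and let $M_\e h=(M|h|^\e)^{1/\e}$. Let $\W_r$, $r\ge1$, be the class of weights on $\Sn$ that satisfy Muckenhoupt's $A_r$ condition on balls and also, uniformly, on almost every circle $\{e^{i\alpha}\zeta\}$.

For $w\in\W_r$ put $w_t=\A_tw$. Then $w_t\asymp w_{2t}$, and $w_t\in\W_r$ uniformly in $t$. Indeed, the restriction of $w_t$ to a circle is an average of restrictions of $w$ to circles, and averaging preserves $A_r$. On balls of radius at most $t$ the weight $w_t$ is essentially constant, and on larger balls Jensen's inequality applies.

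We will use the following comparison:
\begin{equation}\label{compare}
0\le\Theta(\eta)\le\Phi(\zeta)\ \text{ whenever }d(\zeta,\eta)\le6|t-\tau|\quad\Longrightarrow\quad\|\Theta\|_{L^q(w_t)}\lesssim\|\Phi\|_{L^q(w_\tau)}.
\end{equation}
If $1/2\le t/\tau\le2$, this holds because $w_t\asymp w_\tau$. Otherwise $2(t+\tau)\le6|t-\tau|$, so $\A_t\Theta^q\le\A_\tau\Phi^q$ pointwise.

Let $\Sz$ be the Szeg\H o projection, with kernel $\sum_kc_k\langle\zeta,\eta\rangle^k$, $c_k=\binom{n-1+k}{k}$. The operator $b(R)$ multiplies the homogeneous part of degree $k$ by $b(k)$. The \emph{spectrum} of a holomorphic polynomial is the set of degrees that occur in it.

Let $w\in\W_r$, $q\ge r$ and $q>1$. By weighted Calder\'on--Zygmund theory, $M$ and $\Sz$ are bounded on $L^q(w)$, and $M$ is bounded on $L^q(w;\ell^u)$ for $1<u<\infty$. The weighted M. Riesz theorem on circles shows that the operators $1_J(R)\Sz$, with $J$ an interval, are uniformly bounded on $L^q(w)$.

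The next lemma is Rubio de Francia's extrapolation \cite{CMP}.

\begin{otherl}\label{extra}
Given $0<p,q<\infty$, there is $r\ge1$ with the following property. If $F,G\ge0$ and $\int F^qw\lesssim\int G^qw$ for all $w\in\W_r$, then $\|F\|_p\lesssim\|G\|_p$. If $p>q$ and $1\le v<(p/q)'$, it suffices to use the weights with $w^v\in\W_1$.
\end{otherl}

\begin{proof}
Iterate the sum of $M$ and the maximal operator along circles. For $u>1$ and a nonzero $0\le h\in L^u$ this gives $\mathcal Rh\in\W_1$ with $\mathcal Rh\ge h$ and $\|\mathcal Rh\|_u\le2\|h\|_u$. If $p>q$, use duality and $w=(\mathcal Rh^v)^{1/v}$ with $h\in L^{(p/q)'}$. If $p<q$, use H\"older's inequality and $w=(\mathcal RG^{p/2})^{1-r}\in\W_r$, where $r=2q/p-1$.
\end{proof}

We have $\int w\int\A_t(|f^t|^q)\,d\mu\,d\sigma=\int\|f^t\|_{L^q(w_t)}^qd\mu$. So the lemma shows that replacing $\A_t$ by $\A_{ct}$ gives an equivalent quasinorm. It also shows that $M_\e$, acting on each $f^t$, is bounded on $T^p_q(\omega)$ for small $\e$.

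For $1<p,q<\infty$ one has the usual duality \cite{CMS}:
\begin{equation}\label{norming}
\|G\|_{T^{p'}_{q'}(\omega)}\asymp\sup\Big\{\Big|\int F\overline G\,d\omega\Big|:\|F\|_{T^p_q(\omega)}\le1\Big\}.
\end{equation}
The proof does not depend on $\mu$. One inequality is H\"older's. For the other, let $\Phi(\zeta,t,\eta)$ norm $G^t(\eta)1_{d(\zeta,\eta)<t}$ in the mixed norm space, and put $F^t(\eta)=\A_t(\Phi(\cdot,t,\eta))(\eta)$. By Minkowski's inequality $(\A_t|F^t|^q)^{1/q}\lesssim M\varphi_t$, where $\varphi_t(\zeta)^q=\A_t(|\Phi(\zeta,t,\cdot)|^q)(\zeta)$. The Fefferman--Stein inequality then bounds $\|F\|_{T^p_q(\omega)}$.

\subsection{Holomorphic polynomials}
If $f$ is holomorphic and $\e>0$, then $|f|^\e$ is dominated by its invariant Poisson integral on each smaller ball \cite[Chapter 5]{Ru}. Therefore
\begin{equation}\label{admissible}
|f^\tau(\eta)|\lesssim M_\e f^t(\zeta)\qquad\text{if }t<\tau\text{ and }d(\zeta,\eta)\le6(\tau-t).
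\end{equation}
By dominated convergence $f(r\,\cdot)\to f$ in $\HT^p_q(\omega)$ as $r\to1^-$, so polynomials are dense. For $n=1$ this is in \cite{AMPR}.

Given $\tau>0$, choose $a>0$ with $\mu([a,\tau])>0$. Since $\|\A_ah\|_{p/q}\gtrsim\|h\|_1$ for $h\ge0$, we get $\|f^\tau\|_q\le C_\tau\|f\|_{T^p_q(\omega)}$. Thus bounded subsets of $\HT^p_q(\omega)$ are normal families.

\begin{lemma}\label{PP}
Let $1\le\ell\le K$ be integers, let $r,N>0$, and let $h$ have spectrum in $[K-\ell,K]$. Then
$$|h(\eta)|^r\lesssim\int|h(\zeta)|^r\kappa(\zeta,\eta)\,d\sigma(\zeta),\qquad\kappa(\zeta,\eta)=\frac{\ell K^{n-1}|\langle\zeta,\eta\rangle|^{Kr}}{(1+\ell d(\zeta,\eta))^N}.$$
\end{lemma}

\begin{proof}
Take an integer $m$ with $mr\ge N$ and $2m\ge r$. Let $u=\langle\cdot,\eta\rangle$ and $H=h\,u^K\big(\frac{1-u^\ell}{\ell(1-u)}\big)^m$. The polynomial $H^m$ lies in a unitarily invariant space of dimension $\lesssim\ell K^{n-1}$. Hence
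$$\|H\|_\infty^{2m}\lesssim\ell K^{n-1}\int|H|^{2m}\le\ell K^{n-1}\|H\|_\infty^{2m-r}\int|H|^r.$$
Since $H(\eta)=h(\eta)$, the claim follows.
\end{proof}

For small exponents we need the multiplier theorem for weighted Hardy spaces \cite[Chapter XI]{ST}; see also \cite{LZ}.

\begin{otherth}\label{mikhlin}
Let $0<q<\infty$, let $w$ be an $A_r$ weight on the circle, and let $|b^{(m)}(\xi)|\le C_m\xi^{-m}$ for all $\xi>0$ and $m\ge0$. Then $\|b(R)F\|_{L^q(w)}\lesssim\|F\|_{L^q(w)}$ for analytic polynomials with $F(0)=0$.
\end{otherth}

The cited result is stated on the line. The periodic form follows by applying it to $F(e^{ix})\varphi(\delta x)$, with $\varphi$ a band-limited Schwartz function, and letting $\delta\to0$.

Suppose that each dyadic interval contains boundedly many of the numbers $\rho_i>0$. Let $\varphi_i$ be supported in $[c\rho_i,C\rho_i]$ with $|\varphi_i^{(m)}|\le C_m\rho_i^{-m}$, and let $h_i$ have spectrum in this interval. Theorem \ref{mikhlin} and Khintchine's inequality give
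\begin{equation}\label{LP}
\Big\|\Big(\sum_i|\varphi_i(R)F|^2\Big)^{1/2}\Big\|_{L^q(w)}\lesssim\|F\|_{L^q(w)},\qquad\Big\|\sum_ih_i\Big\|_{L^q(w)}\lesssim\Big\|\Big(\sum_i|h_i|^2\Big)^{1/2}\Big\|_{L^q(w)}.
\end{equation}
For the second inequality, first split the sum into boundedly many parts with separated spectra.

\section{Blocks of frequencies}

\noindent Put $x_0=0$ and define $x_{j+1}>x_j$ by
\begin{equation}\label{gap}
\frac{\phi(x_j)+\phi(x_{j+1})}2-\phi\Big(\frac{x_j+x_{j+1}}2\Big)=2.
\end{equation}
This is possible because the left side equals $\frac12\int_{x_j}^{x_{j+1}}\min(u-x_j,x_{j+1}-u)\phi''(u)\,du$, which increases to $\frac12\int_{x_j}^\infty E(u)\,du=\infty$ as $x_{j+1}\to\infty$. By continuity of $\phi$ we have $x_j\to\infty$.

Let $\ell_j=x_{j+1}-x_j$, and let $\log m_j-\tau_jx$ be the chord of $\phi$ over $[x_j,x_{j+1}]$. The numbers $\tau_j$ decrease to $0$. With $\tau_{-1}=\infty$, the intervals $I_l=[\tau_l,\tau_{l-1})$ partition $(0,\infty)$. For $t\in I_l$ put
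$$l(t)=l,\qquad W(t)=L(x_l)e^{x_lt},\qquad D_x(t)=\frac{W(t)e^{-xt}}{L(x)}.$$
Then $W$ is continuous, $W(\tau_j)=m_j$, and
\begin{equation}\label{exponent}
\frac{W(t)e^{-x(t-\tau_j)}}{m_j}=\exp\int_{\tau_j}^t(x_{l(u)}-x)\,du.
\end{equation}

\begin{lemma}\label{blocks}
Let $\omega$ be any radial weight and let $x\in[x_j,x_{j+1}]$.
\begin{itemize}
\item[(a)] $\tau_{l-1}-\tau_l\ge4/\ell_{l-1}+4/\ell_l$ for $l\ge1$.
\item[(b)] $\int_{I_l}d\mu/W\le1$ and $D_x(t)\lesssim e^{-4|j-l(t)|}$.
\item[(c)] There is an absolute constant $l_0$ with $\mu_x\{t:|l(t)-j|\le l_0\}\ge1/2$.
\item[(d)] If $\omega\in\DD$, then $\tau_jx_{j+1}\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
On $[x_j,x_{j+1}]$ the chord minus $\phi$ is concave, vanishes at the ends and equals $2$ at the midpoint. So it is at most $4$, and its slopes at the ends give $E(x_j)-\tau_j\ge4/\ell_j$ and $\tau_j-E(x_{j+1})\ge4/\ell_j$. This proves (a).

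The integral in (b) is $\mu_{x_l}(I_l)$. Next, $D_x(t)$ is at most $e^4$ times \eqref{exponent}, where the exponent equals minus the integral of $|x_{l(u)}-x|$ between $\tau_j$ and $t$. By (a), each full interval $I_l$ with $l\ne j,j+1$ contributes at least $4$ to this integral. This proves (b), and (c) follows since $d\mu_x=D_x\,d\mu/W$.

If $\omega\in\DD$, then $\tau_jx_j\le x_jE(x_j)\lesssim1$. With $y=(x_j+x_{j+1})/2\ge x_{j+1}/2$, \eqref{gap} gives $\tau_j\ell_j=2(\phi(y)-\phi(x_{j+1}))+4\lesssim1$.
\end{proof}

\begin{lemma}\label{loss}
If \eqref{Ca} holds and $\e>0$, then
$$\frac{1+xs}{1+xt}\lesssim D_x(t)^{-1/a}D_x(s)^{-\e},\qquad x\ge1,\quad s,t>0.$$
\end{lemma}

\begin{proof}
Put $H=\min(\lambda(x),x)$. Since $D_{x+y}\lesssim1$, we have
\begin{equation}\label{chernoff}
D_x(t)\lesssim e^{yt}L(x+y)/L(x),\qquad y\ge-x.
\end{equation}
Let $y_0=x$ and $y_{l+1}=y_l+\lambda(y_l)$. If $0<y\le x$ and $y_m\le x+y<y_{m+1}$, then \eqref{Ca} gives $y\le\sum_{l\le m}\min(\lambda(y_l),x)\lesssim2^{m/a}H$. Hence $L(x+y)/L(x)\le2^{-m}\lesssim(H/y)^a$. Taking $y=x/(1+xt)$ in \eqref{chernoff}, we get
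$$\frac{x}{H(1+xt)}\lesssim D_x(t)^{-1/a}.$$

Next, $L(x-cH)\lesssim L(x)$ for a small $c\in(0,1/2)$. This is trivial for $x\le2$. If $x>2$ and $L(x-cH)>2L(x)$, there is $x'\in(x-cH,x)$ with $\lambda(x')=x-x'<cH$. Then \eqref{Ca} for the pair $(x',x)$ gives $H\lesssim cH$, which is false for small $c$.

Thus \eqref{chernoff} gives $D_x(s)\lesssim e^{-cHs}$, so $1+Hs\lesssim D_x(s)^{-\e}$. It remains to note that $1+xs\le(x/H)(1+Hs)$.
\end{proof}

\section{Duality: the case $1<p,q<\infty$}

\noindent In this section $\widetilde g(z)=g(\widetilde z)$, that is, $\widetilde g^{\,t}=g^{(q-1)t}$. A change of aperture gives $\|g\|_{T^{p'}_{q'}(\widetilde\omega)}\asymp\|\widetilde g\|_{T^{p'}_{q'}(\omega)}$. The projection associated with \eqref{pairing} is
$$P_{\omega,q}F(z)=\sum_{k=0}^\infty\frac{c_k}{L(qk)}\int_{\Bn}F(u)\langle z,\widetilde u\rangle^k\,d\omega(u).$$
The series converges locally uniformly for $F\in L^1(\omega)\supset T^p_q(\omega)$. The orthogonal Bergman projection is $P_\omega=P_{\omega,2}$. We first bound a class of operators that contains the partial sums of this series.

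\begin{proposition}\label{operator}
Let $1<p,q<\infty$ and $c\ge1$, and assume that $\theta=0$ or $\theta<\vartheta(\omega)$. Let $b_{t,s}(k)$ be measurable in $(t,s)$, unimodal in $k$ and zero for $k>K_0$, with
$$0\le b_{t,s}(k)\le e^{-ck(t/q+s/q')}/L(ck).$$
Then $(TF)^t=\int b_{t,s}(R)\Sz F^s\,d\mu(s)$ defines an operator on $T^p_q(\omega)$ whose norm has a bound independent of $b$ and $K_0$.
\end{proposition}

\begin{proof}
The adjoint of $T$ satisfies the same hypotheses with $(p',q')$, so by \eqref{norming} we may assume $p\ge q$. If $p=q$, put $w=1$. If $p>q$, let $w^v\in\W_1$, where $1\le v<(p/q)'$. When $n\ge2$, we choose $v$ so close to $(p/q)'$ that \eqref{Ca} holds with some $a>(n-1)/v$. We claim that, for some $\e>0$,
\begin{equation}\label{claim}
\|b_{t,s}(R)\Sz h\|_{L^q(w_t)}\lesssim W(t)^{-1/q}W(s)^{-1/q'}e^{-\e|l(t)-l(s)|}\|h\|_{L^q(w_s)}.
\end{equation}
Since $\int_{I_l}d\mu/W\le1$, H\"older's and Young's inequalities then give
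$$\int\|(TF)^t\|^q_{L^q(w_t)}d\mu\lesssim\int\|F^s\|^q_{L^q(w_s)}d\mu,$$
and Lemma \ref{extra} finishes the proof.

The hypothesis on $b$ reads
\begin{equation}\label{bD}
b_{t,s}(k)\le W(t)^{-1/q}W(s)^{-1/q'}D_{ck}(t)^{1/q}D_{ck}(s)^{1/q'},
\end{equation}
and $D_x(t)D_x(s)\lesssim e^{-4|l(t)-l(s)|}$ by Lemma \ref{blocks}. The level sets of $b_{t,s}$ are intervals. So for any interval $J$ the function $h_J=(1_Jb_{t,s})(R)\Sz h$ satisfies
\begin{equation}\label{BV}
\|h_J\|_{L^q(w_s)}\lesssim\max_Jb_{t,s}\cdot\|h\|_{L^q(w_s)}.
\end{equation}
If $w=1$, or if $2t\ge\min(s,1)$, then $w_t\lesssim w_s$ because $w\in\W_1$, and \eqref{claim} follows.

Now let $2t<\min(s,1)$. Put $\ell=\lceil1/\min(s,1)\rceil$, so that $\ell t\le1$. Split the frequencies into the windows $J=[K-\ell,K)$, $K=\ell,2\ell,\dots$. Lemma \ref{PP}, with $r=q$ and $N>n+1$, gives
$$\int|h_J|^qw_t\lesssim\int|h_J(\zeta)|^q\Big(\int\kappa_\zeta\,w\Big)d\sigma(\zeta),\qquad\kappa_\zeta=\A_t\kappa(\zeta,\cdot).$$
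The function $K^{n-1}|\langle\zeta,\cdot\rangle|^{Kq}$ is constant on circles and has integral $\lesssim1$. Integrating first along circles, we find $\int\kappa_\zeta\lesssim1$. A ball of radius $t$ meets each circle in an arc of length $\lesssim t$, so the same function has integral $\lesssim t$ over such a ball. Together with the trivial bound $K^{n-1}$ for this function, this yields
$$\kappa_\zeta\lesssim\Lambda^{n-1}\ell^n(1+\ell d(\zeta,\cdot))^{-N},\qquad\Lambda=\min\Big\{\frac K\ell,\frac1{\ell t}\Big\}.$$
By H\"older's inequality and $w^v\in\W_1$,
$$\int\kappa_\zeta w\lesssim\Big(\int\kappa_\zeta w^v\Big)^{1/v}\lesssim\Lambda^{(n-1)/v}\operatorname*{ess\,inf}_{B(\zeta,1/\ell)}w\lesssim\Lambda^{(n-1)/v}w_s(\zeta).$$
For $k\in J$ we have $\Lambda\le\min(1+ks,s/t)\lesssim(1+cks)/(1+ckt)$. If $n\ge2$ and $k\ge1$, we apply Lemma \ref{loss} and use $(n-1)/v<a$. In the other cases $\Lambda^{n-1}\le1$. With \eqref{bD} and \eqref{BV} we obtain, for some $\e>0$,
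$$\|h_J\|_{L^q(w_t)}\lesssim W(t)^{-1/q}W(s)^{-1/q'}\max_{k\in J}\big(D_{ck}(t)D_{ck}(s)\big)^{2\e}\|h\|_{L^q(w_s)}.$$
Finally, $D_x(t)/D_x(s)=e^{(x-x^*)(s-t)}$ for some real $x^*$, and both $D_x(t)$ and $D_x(s)$ are bounded. So $D_x(t)D_x(s)\lesssim e^{-|x-x^*|(s-t)}$. Since $\ell(s-t)\ge1/2$, the sum over $J$ of $\max_J(D_{ck}(t)D_{ck}(s))^\e$ is bounded. The other factor $(D_{ck}(t)D_{ck}(s))^\e$ supplies the decay in \eqref{claim}.
\end{proof}

For the converse we test on $e_k(z)=z_1^k$, $k\ge1$. Put
$$\N_{p,q}(k,x)=k^{(n-1)/p}\Big\|\Big(\int\A_t(|e_k|^q)\,d\mu_x(t)\Big)^{1/q}\Big\|_p$$
and $O_i=\{t:2^i\le1+k\min(t,1)<2^{i+1}\}$, $i\ge0$.

\begin{lemma}\label{peak}
For $x\ge1$ we have $\N_{p,q}(k,x)\gtrsim(1+kE(x))^{(1-n)/q}$. If $p>q$, then
$$\N_{p,q}(k,x)^p\gtrsim\sum_i\big(2^{-i\theta}\mu_x(O_i)\big)^{p/q},\qquad\N_{p',q'}(k,x)\gtrsim(k/\lambda(x))^{\theta/q}.$$
\end{lemma}

\begin{proof}
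Let $t\in O_i$ and $Z_i=\{1-|\zeta_1|<c2^i/k\}$ with $c$ small, so that $|Z_i|\asymp(2^i/k)^{n-1}$. For $\zeta\in Z_i$, a proportion $\gtrsim2^{(1-n)i}$ of $B(\zeta,t)$ lies in $\{1-|\eta_1|<1/(2k)\}$, where $|e_k|\ge1/2$. Hence
$$\A_t(|e_k|^q)\gtrsim2^{(1-n)i}1_{Z_i},$$
and the same holds with $q'$. The first bound follows on $Z_0$, since $\mu_x\{t\le2E(x)\}\ge1/2$. The second follows from $(\sum u_i)^{p/q}\ge\sum u_i^{p/q}$.

For the third, $\int e^{-\lambda(x)t}d\mu_x=1/2$ implies $\mu_x\{t>1/(4\lambda(x))\}\ge1/3$. Such $t$ lie in sets $O_i$ with $2^i\gtrsim k/\lambda(x)$, because $\lambda(x)\ge\lambda(1)$. Now apply the reverse Minkowski inequality in $L^{p'/q'}$ and note that $(n-1)(1/p'-1/q')=\theta/q$.
\end{proof}

\begin{theorem}\label{twisted}
Let $\omega$ be a radial weight on $\Bn$, let $1<p,q<\infty$, and let $\theta$ be given by \eqref{theta}. The following are equivalent.
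\begin{itemize}
\item[(a)] $P_{\omega,q}$ is bounded on $T^p_q(\omega)$.
\item[(b)] $(\HT^p_q(\omega))^*\sim\HT^{p'}_{q'}(\widetilde\omega)$ under the pairing $\int f\,\overline{\widetilde g}\,d\omega$.
\item[(c)] $\theta=0$ or $\theta<\vartheta(\omega)$.
\end{itemize}
In particular, (a) and (b) hold for every radial weight if $n=1$ or $p=q$.
\end{theorem}

\begin{proof}
Assume (c). The partial sum $P^K$ of $P_{\omega,q}$ has the symbol $e^{-kt-(q-1)ks}/L(qk)$, $k\le K$. This is log-concave in $k$, hence unimodal. Proposition \ref{operator} with $c=q$ bounds $P^K$ uniformly, and Fatou's lemma gives (a).

By \eqref{norming}, each $g\in\HT^{p'}_{q'}(\widetilde\omega)$ induces a bounded functional, and this functional determines the Taylor coefficients of $g$. Conversely, let $\tau$ be a bounded functional. Let $G_K$ be the polynomial of degree at most $K$ that represents $\tau$ on polynomials of degree at most $K$. Then $\int F\,\overline{\widetilde G_K}\,d\omega=\tau(P^KF)$ for $F\in T^p_q(\omega)$, so $\|G_K\|_{T^{p'}_{q'}(\widetilde\omega)}\lesssim\|\tau\|$. The $G_K$ are the partial sums of one series and form a normal family. Their limit $g$ obeys the same bound, and it represents $\tau$ because polynomials are dense. This proves (b).

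Now assume (a) or (b), and let $\theta>0$. Extracting the term in $e_k$ from a Taylor series is an average of rotations against a character, so it is a contraction on $\HT^p_q(\omega)$. The coefficient of $e_k$ in $P_{\omega,q}F$ is $\int F\,\overline{\widetilde e_k}\,d\omega/\int e_k\overline{\widetilde e_k}\,d\omega$. Hence either assumption gives
\begin{equation}\label{test}
\|e_k\|_{T^p_q(\omega)}\|\widetilde e_k\|_{T^{p'}_{q'}(\omega)}\lesssim\int e_k\overline{\widetilde e_k}\,d\omega\asymp L(qk)k^{1-n}.
\end{equation}
This says that $\N_{p,q}(k,x)\N_{p',q'}(k,x)\lesssim1$ for $x=ck$, where $c=q$. Keeping $c$ fixed and exchanging $(p,q)$ with $(p',q')$ if necessary, we may assume $r=p/q>1$.

By Lemma \ref{peak}, the numbers $\beta_i=(2^{-i}k/\lambda(x))^\theta\mu_x(O_i)$ satisfy $\sum\beta_i^r\lesssim1$. For $y=2^{-l}k$, $l\ge0$, and $t\in O_i$ we have $ty\ge2^{i-l}-1$. Therefore
$$\Big(\frac y{\lambda(x)}\Big)^\theta\frac{L(x+y)}{L(x)}\le\sum_i2^{(i-l)\theta}e^{1-2^{i-l}}\beta_i.$$
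Young's inequality and the monotonicity of $L$ give
\begin{equation}\label{T}
\int_0^x\Big(y^\theta\,\frac{L(x+y)}{L(x)}\Big)^r\frac{dy}y\lesssim\lambda(x)^{\theta r}
\end{equation}
for $x=ck$. For $ck\le x\le ck+c$ we have $L(x)\asymp L(ck)$ and $\lambda(x)\ge\lambda(ck)$. So \eqref{T} holds for all $x\ge1$, the range $1\le x\le c$ being trivial.

Fix $x\ge1$. Put $y_0=x$, $y_{l+1}=y_l+\lambda(y_l)$, $\eta_l=\min(\lambda(y_l),x)$ and $u_l=(2^{-l}\eta_l^\theta)^r$. We claim that $\sum_{l\ge i}u_l\lesssim u_i$. This is clear if $\lambda(y_i)\ge x$, so let $\lambda(y_i)<x$. If $l\ge i$ and $\lambda(y_l)\ge y$, then $L(y_i+y)\ge L(y_{l+1})=2^{i-l-1}L(y_i)$. Therefore \eqref{T} at $y_i$ gives
$$\sum_{l\ge i}u_l\asymp\int_0^xy^{\theta r}\sum_{l\ge i,\ \lambda(y_l)\ge y}2^{-lr}\,\frac{dy}y\lesssim2^{-ir}\int_0^{y_i}\Big(y^\theta\frac{L(y_i+y)}{L(y_i)}\Big)^r\frac{dy}y\lesssim u_i.$$
The claim implies that $u_l/u_0$ decays geometrically, uniformly in $x$. So $\eta_l\lesssim2^{l/a}\eta_0$ for some $a>\theta$. Since $\lambda$ increases, this gives \eqref{Ca}, and (c) follows.
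\end{proof}

\begin{theorem}\label{classical}
Let $\omega$ be a radial weight on $\Bn$ and let $1<p,q<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $P_\omega$ is bounded on $T^p_q(\omega)$.
\item[(b)] $(\HT^p_q(\omega))^*\sim\HT^{p'}_{q'}(\omega)$ under the pairing $\int f\overline g\,d\omega$.
\item[(c)] Either $\omega\in\DD$, or $q=2$ and $(n-1)|1-2/p|$ is zero or less than $\vartheta(\omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $q=2$ this is Theorem \ref{twisted}, since $\vartheta=\infty$ on $\DD$. Let $q\ne2$.

Suppose $\omega\in\DD$. The symbol $e^{-k(t+s)}/L(2k)$ of $P_\omega$ is log-concave in $k$. Up to a constant factor it satisfies the bound in Proposition \ref{operator} with $c=\min(q,q')$. So (a) and (b) follow as in the previous proof.

Conversely, the argument for \eqref{test} shows that (a) or (b) implies
$$\|e_k\|_{T^p_q(\omega)}\|e_k\|_{T^{p'}_{q'}(\omega)}\lesssim L(2k)k^{1-n}.$$
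By the first bound in Lemma \ref{peak},
$$\frac{\phi(qk)}q+\frac{\phi(q'k)}{q'}-\phi(2k)\lesssim\log(2+kE(k)).$$
The left side is the integral of $\phi''$ against a tent function between $qk$ and $q'k$, whose peak lies at $2k$ and has height $\asymp k$. Hence it is $\gtrsim k(E(2k)-E(bk))$ for any fixed $b$ with $2<b<\max(q,q')$. Fix $1<\alpha<b/2$ and take $k=\lfloor x/2\rfloor$. For large $x$ we get
$$E(x)-E(\alpha x)\lesssim x^{-1}\log(2+xE(x/3)).$$
Summing over the points $\alpha^ix$, $i\ge0$, gives $xE(x)\lesssim\log(2+xE(x/3))$. Thus $K_X=\sup_{1\le x\le X}xE(x)$ satisfies $K_X\lesssim\log(2+3K_X)$ uniformly in $X$. So $xE(x)$ is bounded and $\omega\in\DD$.
\end{proof}

\section{A Littlewood--Paley decomposition}

\noindent In this section and the next, $0<p,q<\infty$, and we assume that $n=1$ or $\omega\in\DD$.

We refine the blocks near their endpoints. Put $\Delta_0=\ell_0/4$ and $\Delta_j=1/(\tau_{j-1}-\tau_j)$ for $j\ge1$. By Lemma \ref{blocks}, $4\Delta_j\le\min(\ell_{j-1},\ell_j)$ for $j\ge1$. The function $\rho(x)=\min_j(|x-x_j|+\Delta_j)$ is $1$-Lipschitz and bounded below, and
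$$\rho(x)=\min\{x-x_j+\Delta_j,\ x_{j+1}-x+\Delta_{j+1}\},\qquad x_j\le x\le x_{j+1}.$$
If $\omega\in\DD$, then $\Delta_j\gtrsim x_j$ by Lemma \ref{blocks}(d), so $\rho(x)\asymp1+x$.

Let $\xi_0=0$, $\rho_i=\rho(\xi_i)$ and $\xi_{i+1}=\xi_i+\rho_i/20$. Fix real smooth functions $\psi_i$ supported in $\{|x-\xi_i|\le\rho_i/10\}$, with $|\psi_i^{(m)}|\le C_m\rho_i^{-m}$ and $\sum\psi_i^2=1$ on $[0,\infty)$. Let $\Sigma_j=\{i:x_j\le\xi_i<x_{j+1}\}$. For $i\in\Sigma_j$ define
$$\U_i=m_j^{1/q}e^{-\tau_jR}\psi_i(qR),\qquad\V_i=m_j^{-1/q}e^{\tau_jR}\psi_i(qR).$$
Then $\sum_i\V_i\U_i$ is the identity on polynomials.

Fix dyadic cubes on $\Sn$ \cite{Ch}. These form nested partitions $\Q_\nu$, $\nu\ge0$, with $\Q_0=\{\Sn\}$. For some $\varkappa\in(0,1)$, each cube of $\Q_\nu$ lies between two balls with radii $\asymp\varkappa^\nu$. A cube is always considered together with its generation. Let $\E_\nu$ be the conditional expectation on $\Q_\nu$. Let $\nu_i$ and $\gamma_j$ be the least $\nu\ge0$ with $\varkappa^\nu\le1/\rho_i$ and $\varkappa^\nu\le\tau_j$, respectively. For a sequence $\beta=(\beta_i)$ of functions on $\Sn$ put
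\begin{equation}\label{Y}
\Phi_j=\Big(\sum_{i\in\Sigma_j}|\beta_i|^2\Big)^{1/2},\quad H_j=(\E_{\gamma_j}\Phi_j^q)^{1/q},\quad H=\Big(\sum_jH_j^q\Big)^{1/q},\quad\|\beta\|_Y=\|H\|_p.
\end{equation}

Fix $r$ as in Lemma \ref{extra}, $0<\e<\min(1,q/r)$ and $N>n/\e$. For $w\in\W_r$ we have $\int H^qw\asymp\sum_j\|\Phi_j\|^q_{L^q(w_{\tau_j})}$. The weighted vector-valued maximal inequality and Lemma \ref{extra} therefore give
\begin{equation}\label{FS}
\|(M_\e\beta_i)\|_Y\lesssim\|\beta\|_Y.
\end{equation}
Peetre's maximal function is $\beta_i^*(\zeta)=\sup_\eta|\beta_i(\eta)|(1+\rho_id(\zeta,\eta))^{-N}$. It satisfies
\begin{equation}\label{peetre}
\beta_i^*\lesssim M_\e\beta_i\qquad\text{if }\beta_i=\U_if\text{ or if }\beta_i\text{ is constant on the cubes of }\Q_{\nu_i}.
\end{equation}
The second case is immediate. The first follows from Lemma \ref{PP} with $\ell\asymp\rho_i$, since either $n=1$ or $K\lesssim\ell$.

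\begin{proposition}\label{decomposition}
For every holomorphic polynomial $f$ and every finite sequence of bounded functions $F_i$ on $\Sn$,
$$\|((\U_if)^*)\|_Y\lesssim\|f\|_{T^p_q(\omega)},\qquad\Big\|\sum_i\V_i\Sz F_i\Big\|_{T^p_q(\omega)}\lesssim\|(F_i^*)\|_Y.$$
\end{proposition}

\begin{proof}
For the finitely many $i\in\Sigma_0$ we have $\|\U_if\|_\infty\lesssim\|f\|_{T^p_q(\omega)}$ and $\sup|\V_i\Sz F_i|\lesssim\inf F_i^*$. So we consider only $j\ge1$. By Lemma \ref{extra} it suffices to prove the corresponding inequalities with a weight $w\in\W_r$.

Split $\Sigma_j$ according to the term at which the minimum $\rho_i$ is attained. Suppose $\rho_i=\xi_i-x_j+\Delta_j$, and shift the frequencies on each circle down by $\lfloor(x_j-\Delta_j)/q\rfloor$. This turns the $\psi_i(qR)$ into a family as in \eqref{LP}. The other indices are treated by a shift and a conjugation. Integrating \eqref{LP} over the circles, we obtain its second inequality for sums over $\Sigma_j$. We also obtain
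\begin{equation}\label{LPj}
\Big\|\Big(\sum_{i\in\Sigma_j}|\psi_i(qR)F|^2\Big)^{1/2}\Big\|_{L^q(w_{\tau_j})}\lesssim\|F\|_{L^q(w_{\tau_j})}
\end{equation}
whenever the spectrum of $F$ lies in $\{k:x_j-\Delta_j<qk<x_{j+1}+\Delta_{j+1}\}$. If $\omega\in\DD$, then $\rho_i\asymp\xi_i$, and \eqref{LPj} holds for every holomorphic polynomial $F$.

\emph{The second inequality.} Let $f=\sum\V_i\Sz F_i$. Then
$$W(t)^{1/q}f^t=\sum_j\sum_{i\in\Sigma_j}(b_{j,t}\psi_i)(qR)\Sz F_i,$$
where $b_{j,t}(x)^q$ is the quantity \eqref{exponent}. Let $x\in\operatorname{supp}\psi_i$ and $i\in\Sigma_j$. Then $x-x_j\ge0.9\rho_i-\Delta_j$, and $x-x_l\ge0.9\rho_i+\frac34\ell_l$ for $l<j$. Likewise $x_{j+1}-x\ge0.9\rho_i-\Delta_{j+1}$, and $x_l-x\ge0.9\rho_i+\frac34\ell_{l-1}$ for $l>j+1$. Inserting these bounds in \eqref{exponent} and using Lemma \ref{blocks}(a), we get
$$b_{j,t}(x)^q\lesssim\exp\big(-3|l(t)-j|-0.9\rho_i|t-\tau_j|\big).$$
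Each derivative of $b_{j,t}$ produces a factor $|t-\tau_j|/q$. Hence, for some $c>0$,
$$|(b_{j,t}\psi_i)^{(m)}|\le C_m\,\delta_{i,t}\,\rho_i^{-m},\qquad\delta_{i,t}=e^{-c|l(t)-j|-c\rho_i|t-\tau_j|}.$$
Since $n=1$ or $\xi_i\asymp\rho_i$, summation by parts bounds the kernel of $(b_{j,t}\psi_i)(qR)\Sz$ by a constant times $\delta_{i,t}\rho_i^n(1+\rho_id)^{-N-n-1}$. So the $i$-th term is $\lesssim\delta_{i,t}F_i^*$ pointwise.

For $d(\zeta,\eta)\le6|t-\tau_j|$ we have $e^{-c\rho_i|t-\tau_j|}F_i^*(\eta)\lesssim F_i^*(\zeta)$. By \eqref{LP} and \eqref{compare}, the sum over $\Sigma_j$ has quasinorm in $L^q(w_t)$ at most a constant times $e^{-c|l(t)-j|}\|\Phi_j\|_{L^q(w_{\tau_j})}$, where $\Phi_j$ is formed from $(F_i^*)$. Thus
$$W(t)\|f^t\|^q_{L^q(w_t)}\lesssim\sum_je^{-c'|l(t)-j|}\|\Phi_j\|^q_{L^q(w_{\tau_j})}$$
for some $c'>0$. Integration against $d\mu/W$ gives the claim.

\emph{The first inequality.} Put $G(t)=\|f^t\|^q_{L^q(w_t)}$, and now form $\Phi_j$ from $(\U_if)$. By \eqref{FS} and \eqref{peetre} it suffices to show that
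\begin{equation}\label{goal}
\sum_{j\ge1}\|\Phi_j\|^q_{L^q(w_{\tau_j})}\lesssim\int G\,d\mu.
\end{equation}
Note that $\U_if=\psi_i(qR)F$ for $i\in\Sigma_j$, where $F=m_j^{1/q}f^{\tau_j}$.

Suppose $\omega\in\DD$. By \eqref{LPj} the $j$-th term is $\lesssim m_jG(\tau_j)$. By \eqref{admissible} and \eqref{compare}, $G(\tau_j)\lesssim G(t)$ for $t<\tau_j$. Lemma \ref{blocks}(c) and (d) give
$$m_j\asymp L(x_{j+l_0+1})\le2\mu(I_{j+1}\cup\dots\cup I_{j+2l_0+1}),$$
and \eqref{goal} follows.

Now let $n=1$ and let $\omega$ be arbitrary. Let $O$ be the outer function with $|O|^q=w$ on the circle. Since $w$ is a Muckenhoupt weight, $|O^t|^q\asymp w_t$. So $G\asymp G_0$, where $G_0(t)=\int|(fO)^t|^q$ is nonincreasing and log-convex by Hardy's convexity theorem. Given $t\in I_j$, there is therefore $y\ge0$ with $G_0(u)\ge G_0(t)e^{-y(u-t)}$ for all $u$. If $y\in[x_m,x_{m+1}]$, Lemma \ref{blocks}(b) and (c) give
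$$W(t)G_0(t)=D_y(t)\int G_0(t)e^{-y(u-t)}d\mu(u)\lesssim e^{-4|m-j|}\sum_{|l-m|\le l_0}\int_{I_l}G_0\,d\mu\lesssim\sum_le^{-4|l-j|}\int_{I_l}G_0\,d\mu.$$
Consequently
\begin{equation}\label{sup}
\sum_j\sup_{I_j}WG\lesssim\int G\,d\mu.
\end{equation}

It remains to cut $F$ down to the spectrum required in \eqref{LPj}. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[-1/2,\infty)$. Put
$$F_-=\chi\Big(\frac{qR-x_j}{\Delta_j}\Big)F,\qquad F_+=\chi\Big(\frac{x_{j+1}-qR}{\Delta_{j+1}}\Big)F.$$
Then \eqref{LPj} applies to $F-F_--F_+$, and $\psi_i(qR)F_\pm=0$ for $i\in\Sigma_j$. Let $t_j$ be the midpoint of $I_j$, and let $\Omega_j=W(t_j)^{1/q}f^{t_j}$. Comparing coefficients, we find
$$F_-=\varphi\Big(\frac{qR-x_j}{\Delta_j}\Big)\Omega_j,\qquad F_+=\varphi\Big(\frac{x_{j+1}-qR}{\Delta_{j+1}}\Big)\Omega_{j+1},$$
where $\varphi(u)=\chi(u)e^{u/(2q)}$ is a Schwartz function. Hence $|F_-(\eta)|\lesssim\Omega_j^*(\zeta)$ for $d(\zeta,\eta)\le3/\Delta_j$, where $\Omega_j^*$ is Peetre's function with $\Delta_j$ in place of $\rho_i$.

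For $t\in I_j$, the function $W(t)^{1/q}|f(e^{-t+i\alpha})|$ is the modulus of a holomorphic function of $t-i\alpha$. The sub-mean value inequality on disks of radius $1/(4\Delta_j)$ gives $\Omega_j^*\lesssim M_\e\Xi_j$. Here $\Xi_j^q$ is the mean of $W(t)|f^t|^q$ over $|t-t_j|<1/(4\Delta_j)$. For these $t$ we have $w_t\asymp w_{t_j}$. So by \eqref{compare},
$$\|F_-\|^q_{L^q(w_{\tau_j})}\lesssim\|\Xi_j\|^q_{L^q(w_{t_j})}\lesssim\sup_{I_j}WG.$$
The same argument bounds $\|F_+\|^q_{L^q(w_{\tau_j})}$ by $\sup_{I_{j+1}}WG$. Finally, $\|F\|^q_{L^q(w_{\tau_j})}=W(\tau_j)G(\tau_j)$. Thus \eqref{sup} gives \eqref{goal}.
\end{proof}

\section{Duality: the case $\min(p,q)\le1$}

\noindent For a holomorphic function $g$ put
$$a_i=\E_{\nu_i}|\V_ig|,\qquad S_{j,\nu}=\Big(\sum_{i\in\Sigma_j,\ \nu_i\ge\nu}a_i^2\Big)^{1/2}.$$
For $Q\in\Q_\nu$, let $Q^j$ be the cube of generation $\min(\nu,\gamma_j)$ that contains $Q$.

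\begin{definition}
For $p\le1<q$, the space $\mathcal C^{p,q}(\omega)$ consists of the holomorphic $g$ with
$$\|g\|=\sup_{\nu\ge0}\,\sup_{Q\in\Q_\nu}|Q|^{1-1/p}\Big(\sum_{j:\,\gamma_j\ge\nu}\frac1{|Q|}\int_QS_{j,\nu}^{q'}\Big)^{1/q'}<\infty.$$
For $q\le1$, $0<p<\infty$ and $Q\in\Q_\nu$, put
$$C_j(Q)=\Big(\frac{|Q^j|}{|Q|}\Big)^{1/q-1}|Q^j|^{-(1/p-1)_+}\frac1{|Q|}\int_QS_{j,\nu},\qquad\mathcal Cg=\sup_{j,Q}C_j(Q)1_{Q^j}.$$
The space $\mathcal B^{p,q}(\omega)$ consists of the holomorphic $g$ with $\|g\|=\|\mathcal Cg\|_{p'}<\infty$.
\end{definition}

Call a finite sequence $\beta=(\beta_i)$ \emph{adapted} if each $\beta_i$ is nonnegative and constant on the cubes of $\Q_{\nu_i}$.

\begin{lemma}\label{lattice}
If $\min(p,q)\le1$, then $\|g\|$ is comparable to
$$\mathcal L=\sup\Big\{\sum_i\int\beta_ia_i:\beta\text{ adapted},\ \|\beta\|_Y\le1\Big\}.$$
\end{lemma}

\begin{proof}
We use the notation \eqref{Y}. In the upper estimates $\|H\|_p\le1$, and a stopping function $\Gamma$ or $\Gamma_j$ is taken to be infinite where one of its denominators vanishes. Such points contribute nothing. In the lower estimates we use Stein's inequality \cite{St}: the map $(b_i)\mapsto(\E_{\nu_i}b_i)$ is bounded on $L^u(\ell^2)$ for $1<u<\infty$.

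\emph{The case $p\le1<q$.} Put
$$\mathcal S_\nu=\Big(\sum_{\gamma_j\ge\nu}\E_{\gamma_j}S_{j,\nu}^{q'}\Big)^{1/q'},\qquad\Gamma=4^{1/p}\|g\|H^{p-1}.$$
Let $Q\in\Q_\nu$. By Chebyshev's inequality, each of the bounds $\mathcal S_\nu\le4\|g\||Q|^{1/p-1}$ and $H^p\le4/|Q|$ fails on at most a quarter of $Q$. So $Z_\nu=\{\mathcal S_\nu\le\Gamma\}$ fills at least half of $Q$.

For $i\in\Sigma_j$, the function $\E_{\gamma_j}(\beta_ia_i)$ is constant on the cubes of generation $\nu=\min(\nu_i,\gamma_j)$. Hence $\int\beta_ia_i\le2\int_{Z_\nu}\E_{\gamma_j}(\beta_ia_i)$. At a given point, let $\nu^*$ be the least $\nu$ for which the point lies in $Z_\nu$. Only terms with $\nu_i,\gamma_j\ge\nu^*$ contribute there. By H\"older's inequality their sum is at most $H\mathcal S_{\nu^*}\le H\Gamma$. Thus $\sum\int\beta_ia_i\le2\int H\Gamma\lesssim\|g\|$.

Conversely, fix $Q\in\Q_\nu$ and finitely many $j$ with $\gamma_j\ge\nu$. Choose $b_i\ge0$ supported in $Q$, for $i\in\Sigma_j$ with $\nu_i\ge\nu$, such that
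$$\sum_j\int\Big(\sum_{i\in\Sigma_j}b_i^2\Big)^{q/2}\le1,\qquad\sum_i\int b_ia_i=\Big(\sum_j\int_QS_{j,\nu}^{q'}\Big)^{1/q'}.$$
Let $\beta_i=\E_{\nu_i}b_i$. Then $H$ is supported in $Q$ and $\|H\|_q\lesssim1$, so $\|\beta\|_Y\lesssim|Q|^{1/p-1/q}$. Since $\int\beta_ia_i=\int b_ia_i$, we get $\|g\|\lesssim\mathcal L$.

\emph{The case $q\le1$.} Put $\mathcal C_j=\sup_QC_j(Q)1_{Q^j}$ and $G_j=H_0+\dots+H_j\le H$. These functions are constant on the cubes of $\Q_{\gamma_j}$. Let $Q\in\Q_\nu$. Each of the bounds
$$S_{j,\nu}\le\frac6{|Q|}\int_QS_{j,\nu},\qquad\Phi_j^q\le\frac{6|Q^j|}{|Q|}H_j^q,\qquad G_j^p\le\frac6{|Q^j|}$$
fails on at most a sixth of $Q$. For the second, use $\int_{Q^j}\Phi_j^q/H_j^q\le|Q^j|$. For the third, note that either $Q=Q^j$ or $G_j$ is constant on $Q^j$. So, with a suitable constant $C$, the set where
$$S_{j,\nu}\le\Gamma_j:=C\,\mathcal C_j\,(H_j/\Phi_j)^{1-q}G_j^{-(1-p)_+}$$
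fills at least half of $Q$. We integrate $\beta_ia_i$ over this set with $\nu=\nu_i$ and argue as before, now using the Cauchy--Schwarz inequality. This gives
$$\sum_{i\in\Sigma_j}\int\beta_ia_i\le2\int\Phi_j\Gamma_j=2C\int\mathcal C_jH_jG_j^{-(1-p)_+}.$$
If $p\ge1$, the sum over $j$ is $\lesssim\int H\,\mathcal Cg\le\|g\|$. If $p<1$, we use $\sum_jH_jG_j^{p-1}\le H^p/p$ to reach the same bound.

Conversely, for $Q\in\Q_\nu$ and $j\ge0$ define
$$\beta_i^{j,Q}=\Big(\frac{|Q^j|}{|Q|}\Big)^{1/q}\E_{\nu_i}\Big(\frac{1_Qa_i}{S_{j,\nu}}\Big),\qquad i\in\Sigma_j,\ \nu_i\ge\nu,$$
with all other entries zero and $0/0=0$. The associated function $H^{j,Q}$ is supported in $Q^j$, and
\begin{equation}\label{atom}
\sum_i\int\beta^{j,Q}_ia_i=|Q^j|^{1+(1/p-1)_+}C_j(Q),\qquad\int(H^{j,Q})^u\le C_u|Q^j|\quad(0<u<\infty).
\end{equation}
The last bound follows from Stein's inequality if $Q=Q^j$. Otherwise $H^{j,Q}\le1$ by H\"older's inequality on $Q$. For $p\le1$, \eqref{atom} gives $C_j(Q)\lesssim\mathcal L$, as required.

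Let $p>1$, and let $\mathcal C$ be the supremum defining $\mathcal Cg$ restricted to finitely many pairs $(j,Q)$. For $m\in\mathbb Z$, the set $\{\mathcal C>2^m\}$ is a disjoint union of cubes $Q^j$ with $C_j(Q)>2^m$. Let $\mathcal P_m$ be the corresponding set of pairs, and put
$$\beta=\sum_m2^{m(p'-1)}\sum_{(j,Q)\in\mathcal P_m}\beta^{j,Q}.$$
Then $\sum\int\beta_ia_i\gtrsim\|\mathcal C\|_{p'}^{p'}$. Let $h\ge0$ have norm one in $L^{(p/q)'}$, and let $1<v<(p/q)'$. By \eqref{atom} and H\"older's inequality, $\int(H^{j,Q})^qh\lesssim\int_{Q^j}M_vh$. Since $q\le1$, it follows that
$$\int H^qh\lesssim\sum_m2^{m(p'-1)q}\int_{\{\mathcal C>2^m\}}M_vh\lesssim\int\mathcal C^{(p'-1)q}M_vh\lesssim\|\mathcal C\|_{p'}^{(p'-1)q}.$$
So $\|\beta\|_Y\lesssim\|\mathcal C\|_{p'}^{p'-1}$ and $\|\mathcal C\|_{p'}\lesssim\mathcal L$. Monotone convergence completes the proof.
\end{proof}

\begin{theorem}\label{small}
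Let $\omega$ be any radial weight on the disk, or an upper doubling weight on $\Bn$. Under the Cauchy pairing $\lim_{r\to1^-}\int f(r\zeta)\overline{g(r\zeta)}\,d\sigma(\zeta)$,
$$(\HT^p_q(\omega))^*\sim\begin{cases}\mathcal C^{p,q}(\omega),&0<p\le1<q<\infty,\\ \mathcal B^{p,q}(\omega),&0<q\le1,\ 0<p<\infty.\end{cases}$$
\end{theorem}

\begin{proof}
Let $\tau$ be a bounded functional, and let the homogeneous polynomial $g_k$ represent it in degree $k$. Then $\|g_k\|_2^2=\tau(g_k)\lesssim\|\tau\|\|g_k\|_\infty\le\|\tau\|c_k^{1/2}\|g_k\|_2$. So $g=\sum g_k$ is holomorphic in $\Bn$. Since dilations converge in $\HT^p_q(\omega)$, the function $g$ represents $\tau$ under the Cauchy pairing. By the density of polynomials and Lemma \ref{lattice}, it remains to show that for any holomorphic $g$ the norm of the pairing $(f,g)$ on polynomials $f$ is comparable to $\mathcal L$.

We have $(f,g)=\sum_i\int\U_if\,\overline{\V_ig}$. Let $\beta_i$ be the supremum of $|\U_if|$ on each cube of $\Q_{\nu_i}$. Then $\beta$ is adapted and $\beta_i\lesssim(\U_if)^*$. By Proposition \ref{decomposition},
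$$|(f,g)|\le\sum_i\int\beta_ia_i\lesssim\mathcal L\|f\|_{T^p_q(\omega)}.$$
Conversely, let $\beta$ be adapted and put $f=\sum_i\V_i\Sz(\beta_i\operatorname{sgn}\V_ig)$. Then $(f,g)=\sum_i\int\beta_ia_i$. Moreover $\|f\|_{T^p_q(\omega)}\lesssim\|\beta\|_Y$ by Proposition \ref{decomposition}, \eqref{peetre} and \eqref{FS}.
\end{proof}

In particular, the spaces $\mathcal C^{p,q}(\omega)$ and $\mathcal B^{p,q}(\omega)$ do not depend on the choice of the cubes or of the functions $\psi_i$.

\section{Further remarks}

\subsection{The index}
If $\lambda(2x)\lesssim\lambda(x)$, then $\vartheta(\omega)=\infty$. Indeed, \eqref{Ca} is clear for $y\le2x$, and for $y>2x$ it follows from $L(x)/L(y)\ge2^{x/\lambda(2x)-1}$. This covers the weight $\exp(-1/(1-|z|))$, for which Laplace's method gives $\lambda(x)\asymp\sqrt x$.

The index can also vanish. Let $\mu=\sum_{j\ge1}e^{-j^2}\delta_{1/j!}$, and let $X_j=(2+o(1))j!$ be the point at which the terms $j-1$ and $j$ of $L$ are equal. For fixed $u$,
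$$L(X_j+u(j-1)!)=(1+o(1))e^{-j^2-2}(1+e^{-u}).$$
Take $x$ and $y$ corresponding to $u=-2$ and $u=1$. Then $L(x)/L(y)$ is bounded and $\lambda(x)\le2(j-1)!$, while $\min\{\lambda(y),x\}/(j-1)!\to\infty$. So $\vartheta(\omega)=0$. For this $\mu$ and $p\ne2$, the projection $P_\omega$ is bounded on $T^p_2(\omega)$ if $n=1$ and unbounded if $n\ge2$.

\subsection{Standard weights}
For the weights of \cite{Pe}, each $\Sigma_j$ has boundedly many elements and $\rho_i\asymp1/\tau_j$ for $i\in\Sigma_j$. The functions $\V_ig$ then correspond to dyadic pieces of a fractional derivative of $g$ of order $(n+1+\alpha)/q$. After the change of pairing, the spaces of Theorem \ref{small} are Littlewood--Paley forms of the spaces $\mathcal{BT}^{p'}(\Bn)$, $\mathcal{CT}_{q',\alpha}(\Bn)$ and $\mathcal B(\Bn)$ found there.

\subsection{What remains open}
Two cases are left, both with $n\ge2$ and $\omega\notin\DD$. When $\min(p,q)\le1$, the kernels of $\psi_i(qR)\Sz$ may be concentrated on sets much thinner than the balls $B(\zeta,1/\rho_i)$, and our proof of Proposition \ref{decomposition} does not apply. When $1<p,q<\infty$, $\theta>0$ and $\theta\ge\vartheta(\omega)$, Theorem \ref{twisted} shows that \eqref{pairing} fails, and we have no explicit description of the dual.

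\end{document}
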